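\documentclass{article}
\usepackage{amssymb,amsmath}

\newcounter{pt}[section]
\renewcommand{\thept}{\thesection.\arabic{pt}}
\newcommand{\pt}[1]{\medskip\refstepcounter{pt}{\bf \thept. #1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\R{\mathbb R}\def\Z{\mathbb Z}\def\T{\mathbb T}\def\Q{\mathbb Q}
\def\cL{\mathcal L}\def\cS{\mathcal S}\def\cX{\mathcal X}
\def\e{\mathbf e}\def\one{\mathbf 1}\def\eps{\varepsilon}\def\phi{\varphi}
\def\la{\langle}\def\ra{\rangle}
\def\le{\leqslant}\def\ge{\geqslant}

\begin{document}

\begin{center}
\bf\Large Failure of the qualitative uncertainty principle\\
on a nilpotent Lie group with noncompact center
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small By a theorem of Benedicks, a nonzero integrable function on $\R^n$ and its
Fourier transform cannot both be supported by sets of finite measure. We show that this
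does not extend to connected nilpotent Lie groups with noncompact center. Our group is
two-step nilpotent and has $\R$ as a direct factor. Every test function on it can be
changed on a set of arbitrarily small Haar measure so that its Fourier transform is
supported by a set of arbitrarily small Plancherel measure.}

\section{Statement of the results}

\pt{The qualitative uncertainty principle.}
Let $G$ be a second countable unimodular group of type I, and let $\mu$ be the Plancherel
measure on $\widehat G$. We write $|E|$ for the Haar measure of a set $E$. For $f\in L^1(G)$ put
$$
\widehat f(\pi)=\int_G f(g)\pi(g)^*\,dg,\quad
A_f=\{g: f(g)\ne0\},\quad B_f=\{\pi:\widehat f(\pi)\ne 0\}.
$$
The group satisfies the {\it qualitative uncertainty principle} (QUP) if
$$
f\in L^1(G),\quad |A_f|<\infty,\quad \mu(B_f)<\infty\qquad\Longrightarrow\qquad f=0 .
$$
For $G=\R^n$ this is due to Benedicks \cite{Ben}, see also Amrein and Berthier \cite{AB}.
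On the problem of deciding which groups satisfy QUP, see \cite{EKK} and the survey \cite{FS}.

For connected nilpotent Lie groups there is an evident obstruction. If the center is
compact, the Plancherel measure can have atoms. For instance, on the Heisenberg group with
center a circle, take a compactly supported function that transforms by a nontrivial
character of the center. Its Fourier transform is supported by one point.
We consider the following question.

\smallskip

{\it Does QUP hold for every connected nilpotent Lie group whose center is not compact?}

\pt{Known results.}
a) The answer is positive for abelian groups, Hogan \cite{Hog1}.

\smallskip

b) Echterhoff, Kaniuth, and Kumar \cite{EKK} established QUP for several classes of groups,
among them nilpotent groups of low dimension. Bouali and Hemdaoui \cite{BH} published
a proof for all simply connected nilpotent Lie groups.

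\smallskip

c) For connected noncompact groups there are positive results under stronger hypotheses,
in which $\mu$ is weighted by the dimension of $\pi$ (Hogan \cite{Hog2}) or by the rank of
$\widehat f(\pi)$ (Arnal and Ludwig \cite{AL}). For the Gabor transform, see \cite{SK}.

\smallskip

d) The same question for Hardy's uncertainty principle has a positive answer,
Baklouti and Kaniuth \cite{BK}.

\smallskip

e) In the opposite direction, Nazarov and Olevskii \cite{NO} found a function on $\R$ with
support of finite measure and spectrum of density zero.

\smallskip

These results (none of which is used below) leave undecided the nonabelian groups that are not
simply connected. Contrary to what a)--d) suggest, the answer to the question is negative.

\pt{The group.}
Put $\T=\R/\Z$ and $\e(t)=e^{2\pi it}$. All tori carry probability Haar measures.
Fix a finitely generated dense subgroup $\Lambda\subset\R$, for example $\Z+\Z\sqrt2$. Let
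$\Gamma=\Lambda^5\subset\R^5$. This is a free abelian group; denote its rank by $d$.
We write its elements as rows $\xi=(\xi_0,\xi')$ with $\xi'\in\Lambda^4$, and
$\xi\cdot\eta$ denotes the scalar product in $\R^5$.

Let $K=\mathrm{Hom}(\Gamma,\T)\simeq\T^d$, with the pairing $\la\xi,u\ra\in\T$.
The characters of $K\times K$ are
$$
\chi_{\xi,\eta}(u,v)=\e\bigl(\la\xi,u\ra+\la\eta,v\ra\bigr),\qquad \xi,\eta\in\Gamma .
$$
Consider the $5\times5$ matrices
\begin{equation}
B(\xi,\eta)=\begin{pmatrix}\xi_0&-\xi'\\ (\eta')^t&\eta_0 1_4\end{pmatrix},\qquad
D(\xi,\eta):=|\det B(\xi,\eta)|=|\eta_0|^3\,|\xi\cdot\eta| .
\label{eq:D}
\end{equation}
They depend additively on $(\xi,\eta)$. So for columns $p,q\in\R^5$ there is a unique
$\beta(p,q)\in K\times K$ such that
$$
\chi_{\xi,\eta}\bigl(\beta(p,q)\bigr)=\e\bigl(p^tB(\xi,\eta)q\bigr)\qquad\text{for all $\xi,\eta$.}
$$
Let $G_0$ be $\R^5\times\R^5\times(K\times K)$ with the multiplication
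$$
(p_1,q_1,z_1)(p_2,q_2,z_2)=\bigl(p_1+p_2,\;q_1+q_2,\;z_1+z_2+\beta(p_1,q_2)\bigr),
$$
and let
$$
G:=G_0\times\R .
$$
This is a connected two-step nilpotent Lie group with center $K\times K\times\R$.
Its Haar measure is $dp\,dq\,dz\,dx$, and its Plancherel measure has no atoms.
For $\Lambda=\Z+\Z\sqrt2$ we have $\dim G=31$.

\pt{The results.}

\begin{theorem}
For every $\eps>0$ there is a nonzero $f\in L^1(G)$ with $|A_f|<\eps$ and $\mu(B_f)<\eps$.
In particular, $G$ does not satisfy QUP.
\end{theorem}

This is a consequence of a correction theorem.

\begin{theorem}
For every $f\in C_c^\infty(G)$ and every $\eps>0$ there is $g\in L^1(G)$ with
$|A_g|<\eps$ and $\mu(B_{f-g})<\eps$.
\end{theorem}

{\sc Remark.} The factor $\R$ can be replaced by any $\R^n$, with the same proof.

\smallskip

{\sc Remark.} We work in $L^1$, as in \cite{Ben}. The construction does not control
$L^2$-norms, and we do not know whether $f$ in Theorem 1 can be square integrable.

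\pt{Method and plan.}
The number $D(\xi,\eta)$ is a formal degree of $G_0$. So we have to move the spectrum of
a function on $K\times K$ very close to the quadric $\xi\cdot\eta=0$, while changing the
function only on a small set.

We start as in Menshov-type correction theorems (cf. \cite{KO}, \cite{NO}) and multiply
the function by a bump of mean one in a new variable. We cut each nonzero harmonic of the
product into cells, and prolong it from each cell along a subtorus. This brings its spectrum
close to the quadric. The main task is to confine all the prolongations to one small set.
For short distances this is done by a Besicovitch-type configuration. For long distances
it is done by a nearly critical branching process.

The use of disjoint rectangles with overlapping prolongations, together with a square
function, goes back to Fefferman \cite{Fef}. Percolation on trees was applied to Kakeya
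sets by Bateman and Katz \cite{BaK}.

Section 2 contains two preliminary lemmas. The cells are constructed in Section 3.
Theorems 1 and 2 are proved in Section 4.

\section{Preliminaries}

\pt{The Plancherel measure.}

\begin{lemma}\label{l:planch}
Let $S\subset\Gamma\times\Gamma$ be a finite set on which $D\ne0$, and let $k$ be a linear
combination of the characters $\chi_{\xi,\eta}$, $(\xi,\eta)\in S$. Let $F\in L^1(\R^{10})$,
and let $\psi\in L^1(\R)$ have Fourier transform supported by $[-T,T]$. Then
$f=F(p,q)\,k(z)\,\psi(x)$ satisfies
$$
\mu(B_f)\le 2T\sum\nolimits_{S}D(\xi,\eta).
$$
\end{lemma}

{\sc Proof.} Let $B=B(\xi,\eta)$ be invertible. By the Stone--von Neumann theorem, $G_0$
has a unique irreducible representation with central character $\chi_{\xi,\eta}$. It acts in
$L^2(\R^5)$ by
$$
\pi_{\xi,\eta}(p,q,z)\,w(y)=\chi_{\xi,\eta}(z)\,\e(y^tBq)\,w(y+p).
$$
The Euclidean Plancherel formula in the variable $q$ gives
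$$
\int_{G_0}\bigl|(\pi_{\xi,\eta}(g)w_1,w_2)\bigr|^2dg=|\det B|^{-1}\|w_1\|^2\|w_2\|^2 .
$$
So the formal degree of $\pi_{\xi,\eta}$ is $D(\xi,\eta)$. The formal degree of a square
integrable representation equals its Plancherel mass (\cite{Dix}, \S18.8). The measure
$\mu$ is the product of the Plancherel measure of $G_0$ and the Lebesgue measure. Integrating
first over the center, we see that $B_f$ is contained in
$\{\pi_{\xi,\eta}:(\xi,\eta)\in S\}\times[-T,T]$. \hfill$\square$

\pt{A planar configuration.}
A {\it parallelogram with velocity} $\sigma\in\R^2$ is a set $R=Y+[-1,1]\,\sigma$, where
$Y$ is a closed segment not parallel to $\sigma$. Put $R^L=R+[-L,L]\,\sigma$.

\begin{lemma}\label{l:plane}
For all $L\ge1$ and $\eps>0$ there are finitely many pairwise disjoint parallelograms
$R_\alpha$ with velocities $\sigma_\alpha\in\Q^2$ such that $R_\alpha^L\subset(0,1)^2$ and
$$
\sum_\alpha|R_\alpha|>1-\eps,\qquad
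\Bigl|\bigcup_\alpha(R^L_\alpha\setminus R_\alpha)\Bigr|<\eps .
$$
\end{lemma}

{\sc Proof.} We modify the digit construction of Besicovitch sets, cf. \cite{Kei}.
Fix a rational $\gamma\in(0,\eps/3)$, put $a=1/(1+\gamma)$, and fix an integer $C\ge2/(1-a)$.
For a large $n$ and $1\le i\le n$ put
$$
p_i=a\Bigl(\frac{2i}n-1\Bigr),\qquad
f_i(t)=2^{-i}\Bigl(1+\frac Cn\Bigr)^{-i}(1+p_it).
$$
Let $A=e^{-C}(1-a)$ and $w=2^{-n-1}A$. For $\omega\in\{0,1\}^n$ put $\ell_\omega=\sum\omega_if_i$ and
$$
R_\omega=\{(t,y):\ |t|\le1,\ 0\le y-\ell_\omega(t)\le w\}.
$$
This parallelogram has the rational velocity $(1,\ell_\omega')$. The total area of all $R_\omega$ is $A$.

For $|t|\le1$ we have $1+p_it\ge1-a$, and therefore $0<f_{i+1}(t)\le f_i(t)/2$.
If $\omega$ and $\widetilde\omega$ first differ at the place $i$, then
$$
|\ell_\omega(t)-\ell_{\widetilde\omega}(t)|\ge f_i(t)-\sum_{j>i}f_j(t)\ge f_n(t)\ge2w .
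$$
So the $R_\omega$ are disjoint.

The parts of the $R_\omega^L$ with $1\le|t|\le1+2\gamma$ have total area at most $2\gamma A$.
Now let $1+2\gamma\le|t|\le L+1$, and let $k$ be the least index with $p_k\ge-1/t$.
Since $1/|t|\le1/(1+2\gamma)<a$, we have $n-k\to\infty$ as $n\to\infty$, uniformly in $t$. For $i>k$,
$$
|1+p_it|\le\frac{2(L+1)(i-k+1)}n,\qquad\text{hence}\qquad
\sum_{i>k}|f_i(t)|\le\frac{6(L+1)}{n}\,2^{-k}.
$$
Group the sequences $\omega$ according to their first $k$ digits. We see that the section of
$\bigcup R^L_\omega$ at $t$ has length at most $6(L+1)/n+2^{k-n}$. Since $A$ does not depend
on $n$, for large $n$ we get
\begin{equation}
\Bigl|\bigcup(R_\omega^L\setminus R_\omega)\Bigr|\le3\gamma\sum|R_\omega| .
\label{eq:ratio}
\end{equation}

Enclose all $R_\omega^L$ in a square with a rational side. In any bounded open set we can find
finitely many disjoint closed squares with rational sides that cover half of its area.
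Put a homothetic copy of our configuration in each of them, and remove the copies of the
$R_\omega$. An open set remains, and its area has decreased by a fixed factor.
Start with $(0,1)^2$ and repeat until the remaining area is less than $\eps$.
It remains to sum (\ref{eq:ratio}) over the copies. \hfill$\square$

\section{Systems of cells}

\pt{Definitions.}
A subset of a torus $\T^I$ is {\it polyhedral} if its preimage in $[0,1)^I$ is a finite
Boolean combination of half-spaces. Such sets have boundaries of measure zero. The class is
closed under Boolean operations and under images and preimages by homomorphisms of tori.

A {\it system with $d$ colors} consists of the following data:

\smallskip

--- a finite set $I$ of coordinates, with a coloring $\kappa:I\to\{1,\dots,d\}$;

--- a finite set $\cL$ of {\it cells};

--- for each $\lambda\in\cL$, a subset $I_\lambda\subset I$, a {\it velocity}
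$\sigma_\lambda\in\Z^I$ vanishing outside $I_\lambda$, and a polyhedral set
$P_\lambda\subset\T^I$ whose indicator depends only on the coordinates in $I_\lambda$.

\smallskip

\noindent The sets $P_\lambda$ must be pairwise disjoint. For $\tau\in\T^d$ denote by
$\tau\sigma_\lambda\in\T^I$ the point with coordinates $\sigma_\lambda(i)\,\tau_{\kappa(i)}$.
Let $\|\tau\|$ be the largest of the distances from the $\tau_\kappa$ to $0$.

We say that $y\in\T^I$ {\it meets $\lambda$ at time $\tau$} if $y+\tau\sigma_\lambda\in P_\lambda$.
Let $m(y)$ be the number of cells that $y$ meets at some time.
Given $r>0$, call $y$ {\it good} if it lies in some $P_\lambda$, meets no other cell,
and meets $\lambda$ only at times $\|\tau\|\le r$. The set $Z$ of all other points is
polyhedral. The {\it $r$-cost} of the system is
$$
\int_Z\bigl(1+\sqrt{m(y)}\bigr)\,dy .
$$

A system is {\it realizable in $\R^n$} if for every $\eps>0$ there are affine functions
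$\ell_i$ on $\R^n$ ($i\in I$) and points $t_\lambda\in\R^n$ ($\lambda\in\cL$) such that
\begin{equation}
|\ell_i(t_\lambda)-\sigma_\lambda(i)|<\eps\qquad\text{for all $\lambda\in\cL$, $i\in I_\lambda$.}
\label{eq:real}
\end{equation}
Nothing is required for $i\notin I_\lambda$. The aim of this section is to construct systems
of small cost that are realizable in $\R^3$.

\pt{Products and grafting.}
Take two systems $\cS_1$, $\cS_2$. Their {\it product} has the coordinates $I_1\sqcup I_2$
and the cells $(\lambda,\alpha)\in\cL_1\times\cL_2$. Such a cell has the coordinate set
$I_\lambda\sqcup I_\alpha$, the velocity $(\sigma_\lambda,\sigma_\alpha)$, and the set
$P_\lambda\times P_\alpha$.

{\it Grafting $\cS_2$ on $\cS_1$} is defined in the same way, except that every
$\lambda\in\cL_1$ receives its own copy of the coordinates $I_2$. So a point now consists of
$y\in\T^{I_1}$ and independent points $y^\lambda\in\T^{I_2}$, $\lambda\in\cL_1$, and
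$$
P_{\lambda,\alpha}=\{y\in P_\lambda,\ y^\lambda\in P_\alpha\}.
$$

\begin{lemma}\label{l:real}
{\rm a)} The product of systems realizable in $\R^{n_1}$ and $\R^{n_2}$ is realizable in $\R^{n_1+n_2}$.

{\rm b)} Grafting preserves realizability in $\R^n$.
\end{lemma}

{\sc Proof.} a) Take the points $(t_\lambda,t_\alpha)$.

b) Realize $\cS_1$. The inequalities (\ref{eq:real}) remain true when $t_\lambda$ moves in
a small ball. For each $\lambda$, take a realization of $\cS_2$ and transport it by a homothety
that brings all its points into this ball. \hfill$\square$

\pt{A branching process.}
Consider the one-color system with one coordinate and two cells. These are $[0,\frac12)$ with
velocity $0$ and $[\frac12,1)$ with velocity $1$. It is realizable in $\R$.
Graft it repeatedly to get a binary tree with $2^N$ cells. Each internal vertex of the tree
carries its own coordinate, and the cells are the leaves.

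Let $\cS^N$ be the product of three such trees. By Lemma \ref{l:real} it is realizable in
$\R^3$. Its sets $P_\lambda$ form a partition of the torus. For an arc $U\subset\T$ let
$\nu_U(y)$ be the number of cells of $\cS^N$ that $y$ meets at some time in $U$.

\begin{lemma}\label{l:tree}
{\rm a)} $\int\nu_U\,dy\le e^{3N|U|}$.

{\rm b)} If $|U|\le1/(2N)$ and $0\ne\tau\in U$, then $|\{\nu_U>0\}|\le\bigl(4/(N\|\tau\|)\bigr)^3$.
\end{lemma}

{\sc Proof.} Consider one tree. At a vertex with coordinate $y_i$, declare the edge $0$
open if $y_i\in[0,\frac12)$, and the edge $1$ open if $y_i\in[\frac12,1)-U$.
If a leaf is met at a time in $U$, then the whole path to it is open. Thus $\nu_U$ is at most
the product of three independent numbers of open paths.

The mean number of open edges at a vertex is at most $a:=1+|U|$. So the mean number of open
paths is at most $a^N$, which proves a).

In b), the mean number of open edges equals $a$. Both edges are open with a probability
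$$
b\ge\bigl|[0,\tfrac12)\cap\bigl([\tfrac12,1)-\tau\bigr)\bigr|=\|\tau\|.
$$
Let $p_l$ be the probability that there is an open path of length $l$ from the root.
Then $p_0=1$ and $p_{l+1}=ap_l-bp_l^2$. As in Kolmogorov's estimate for a critical branching
process, we pass to the reciprocals:
$$
\frac1{p_{l+1}}\ge\frac1{ap_l}+\frac b{a^2},\qquad\text{hence}\qquad
\frac{a^{l+1}}{p_{l+1}}\ge\frac{a^l}{p_l}+\frac ba .
$$
Therefore $p_N\le a^{N+1}/(Nb)\le4/(N\|\tau\|)$, and $|\{\nu_U>0\}|\le p_N^3$. \hfill$\square$

\pt{Systems of small cost.}

\begin{lemma}\label{l:one}
For all $r,\delta>0$ there is a one-color system, realizable in $\R^3$, of $r$-cost less than $\delta$.
\end{lemma}

{\sc Proof.} We use an even integer $n\ge4$, an integer $L\ge2$, and a number $\eps>0$.
They will be chosen at the end, in this order. Take $R_\alpha$, $\sigma_\alpha$ from
Lemma \ref{l:plane}. Then take $N$ such that the number $h:=1/(nN)$ satisfies
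$$
Lh<\min(r,1/2),\qquad \sigma_\alpha/h\in\Z^2\quad\text{for all $\alpha$.}
$$
The sets $R_\alpha\subset\T^2$ with the velocities $\sigma_\alpha/h$ form a system. It is
realizable in $\R^2$ (use the coordinate functions and the points $\sigma_\alpha/h$), hence in $\R^3$.
Graft it on $\cS^N$, with the same color. The result is realizable in $\R^3$.
A point meets the cell $(\lambda,\alpha)$ at time $ht$ if and only if
\begin{equation}
y+ht\,\sigma_\lambda\in P_\lambda\qquad\text{and}\qquad y^\lambda+t\sigma_\alpha\in R_\alpha .
\label{eq:meet}
\end{equation}
Here $|t|\le1/(2h)$. None of the bounds below depends on $N$.

\smallskip

{\sc Step 1. Times $|t|\ge L$.} Let $m_\infty$ be the number of cells met at such times.
Split these times into the intervals $\pm[l,l+1]$ with $l\ge L$. Let $m'$ be the number of
cells met during one such interval.
We have $|R_\alpha+[0,1]\sigma_\alpha|=\frac32|R_\alpha|$, and $y^\lambda$ is independent of $y$.
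So Lemma \ref{l:tree} gives
$$
\int m'\le\tfrac32\,e^{3/n}<4,\qquad |\{m'>0\}|\le(4n/l)^3 .
$$
By the Cauchy--Schwarz inequality, $\int\sqrt{m'}\le2(4n/l)^{3/2}$. The square root is
subadditive, so
\begin{equation}
|\{m_\infty>0\}|\le\int\sqrt{m_\infty}\le4\sum_{l\ge L}(4n/l)^{3/2}=:\delta_1 .
\label{eq:far}
\end{equation}

{\sc Step 2. Times $|t|\le L$.} Let $W\subset\T^2$ be the union of the sets
$R_\alpha^L\setminus R_\alpha$ and of the complement of $\bigcup R_\alpha$. Then $|W|<2\eps$.
Call a cell $\lambda$ of $\cS^N$ {\it near} if $y$ meets it at a time in $[-Lh,Lh]$.
The mean number of near cells is at most $e^{6L/n}\le e^{2L}$.

Let $E$ be the event that $y^\lambda\in W$ for some near $\lambda$. Let $m_1$ be the number
of cells $(\lambda,\alpha)$ with $y^\lambda\in W$ that are met for some $|t|\le L$.
For such a cell, $\lambda$ is near and $y^\lambda\in R_\alpha^L$. Thus $m_1$ vanishes outside $E$.
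Since $\sum|R^L_\alpha|\le L+1$, we have
$$
|E|\le2\eps e^{2L},\qquad \int m_1\le(L+1)e^{2L}.
$$
Consequently,
\begin{equation}
|E|+\int\sqrt{m_1}\le\bigl(2\eps+\sqrt{2\eps(L+1)}\bigr)e^{2L}=:\delta_2 .
\label{eq:mid}
\end{equation}

Now suppose that (\ref{eq:meet}) holds with $|t|\le L$ and $y^\lambda\notin W$. Then
$y^\lambda\in R_\alpha^L$, hence $y^\lambda\in R_\alpha$. This determines $\alpha$. It also forces
$|t|\le2$, since $R_\alpha^L\subset(0,1)^2$ does not wrap around the torus.
So the number of such cells is at most $m_0:=\nu_{[-2h,2h]}(y)$. We have $m_0\ge1$ everywhere, and
\begin{equation}
\int(m_0-1)\le e^{12/n}-1=:\delta_0 .
\label{eq:near}
\end{equation}

{\sc Step 3. The cost.} Take a point outside $E$ with $m_0=1$ and $m_\infty=0$. Then $y$
lies in some $P_\lambda$. This $\lambda$ is near, so $y^\lambda\notin W$, and $y^\lambda$ lies in some
$R_\alpha$. The point meets only the cell $(\lambda,\alpha)$, and only for $|t|\le2$. So it is good.
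By (\ref{eq:far})--(\ref{eq:near}), $|Z|\le\delta_0+\delta_1+\delta_2$. Also,
$$
1+\sqrt m\le2+(m_0-1)+\sqrt{m_1}+\sqrt{m_\infty}.
$$
Hence the cost is at most $3(\delta_0+\delta_1+\delta_2)$. Choose $n$ to make $\delta_0$ small,
then $L$ to make $\delta_1$ small, and then $\eps$ to make $\delta_2$ small. \hfill$\square$

\begin{lemma}\label{l:many}
For all $d\ge1$ and $r,\delta>0$ there is a system with $d$ colors, realizable in $\R^3$,
of $r$-cost less than $\delta$.
\end{lemma}

{\sc Proof.} We use induction on $d$. Take a system $\cS_1$ with $d-1$ colors and cost less than
$\delta/2$. Then take a one-color system $\cS_2$ of cost less than $\delta/(2\,\#\cL_1)$.
Give it the color $d$ and graft it on $\cS_1$. Denote by $m_1,Z_1$ and $m_2,Z_2$ the objects
$m,Z$ for these two systems.

The new function $m$ is the sum of $m_2(y^\lambda)$ over the cells $\lambda$ met by $y$.
If $y\in P_\lambda\setminus Z_1$, then $m=m_2(y^\lambda)$, and the point is good unless
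$y^\lambda\in Z_2$. For $y\in Z_1$ we use $m_2\le1+m_2\one_{Z_2}$. In both cases
$$
(1+\sqrt m)\,\one_Z\le\bigl(1+\sqrt{m_1(y)}\bigr)\one_{Z_1}(y)
+\sum_{\lambda\in\cL_1}\Bigl(1+\sqrt{m_2(y^\lambda)}\Bigr)\one_{Z_2}(y^\lambda).
$$
Integration completes the proof. \hfill$\square$

\section{Correction of functions}

\pt{Correction on the torus.}
Consider functions on $K\times K$ of the form
\begin{equation}
f=\sum_{\eta\in\Gamma,\ \eta_0\ne0}f_\eta(u)\,\e(\la\eta,v\ra),\qquad
\|f\|_*:=\sum_\eta\|f_\eta\|_1<\infty .
\label{eq:norm}
\end{equation}
Clearly, $\|f\|_1\le\|f\|_*$. All errors will be measured in the norm $\|\cdot\|_*$.

\begin{lemma}\label{l:torus}
Let $\phi$ be a trigonometric polynomial on $K$, let $\eta\in\Gamma$ with $\eta_0\ne0$, and let $\eps>0$.
There is a constant $C$ such that for every $\eps'>0$ we can write
$$
\phi(u)\,\e(\la\eta,v\ra)=g+k+\rho,
$$
where

{\rm a)} $|A_g|<2\eps$ and $\|g\|_1<\|\phi\|_1+\eps$;

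{\rm b)} $\rho$ has the form (\ref{eq:norm}) and $\|\rho\|_*<2\eps$;

{\rm c)} $k$ is a trigonometric polynomial with $\|k\|_*\le C$. The function $D$ does not
vanish on the spectrum $S$ of $k$, and $\sum_SD<\eps'$.
\end{lemma}

{\sc Proof.} Fix a basis $\xi^1,\dots,\xi^d$ of $\Gamma$, and identify $K$ with $\T^d$ by
$u_\kappa=\la\xi^\kappa,u\ra$. We first decompose $\phi$ on an auxiliary torus, and then
pull the decomposition back to $K\times K$.

\smallskip

{\sc Step 1. Choice of a system.} Take a smooth function $H\ge0$ on $\T$, with integral $1$,
supported by an arc $\Delta$ of length at most $\eps$. Write
$$
H(\theta)=1+\sum_{j\ne0}h_j\e(j\theta),\qquad |h_j|\le1 .
$$
Choose $J\ge1$ such that $\|\phi\|_1\sum_{|j|>J}|h_j|<\eps$, and put $M=J!$. Choose $r>0$ such that
\begin{equation}
|\phi(u+w)-\phi(u)|\le\eps/(4J)\qquad\text{whenever $\|w\|\le Mr$.}
\label{eq:osc}
\end{equation}
By Lemma \ref{l:many} there is a system with $d$ colors, realizable in $\R^3$, such that
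\begin{equation}
|Z|<\eps,\qquad \|H\|_2\,\|\phi\|_\infty\int_Z\sqrt m<\eps .
\label{eq:cost}
\end{equation}
The sets $P_\lambda^*=P_\lambda\setminus Z$ form a partition of the set $Z^c$ of good points.
Our auxiliary torus is
$$
\Omega=\T^d\times\T^d\times\T^I\times\T^{\cL},\qquad\text{with coordinates $(u,s,y,\theta)$.}
$$

{\sc Step 2. Prolongation from a cell.} For each $z\in\T^I$ that meets $\lambda$, choose a
time $\tau_\lambda(z)$ at which it does so. The relation between $z$ and $\tau$ is polyhedral,
so we can take $\tau_\lambda$ measurable and depending only on the coordinates in $I_\lambda$.
For $0<|j|\le J$ put $z=y-(js)\sigma_\lambda$ and
$$
F_{j,\lambda}(u,s,y)=
\begin{cases}
\phi\bigl(u-Ms+\frac Mj\,\tau_\lambda(z)\bigr),&\text{if $z$ meets $\lambda$},\\
0,&\text{otherwise.}
\end{cases}
$$
This makes sense because $M/j$ is an integer. The function $F_{j,\lambda}$ depends only on the variables
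\begin{equation}
u_\kappa-Ms_\kappa\quad(1\le\kappa\le d),\qquad
y_i-j\sigma_\lambda(i)\,s_{\kappa(i)}\quad(i\in I_\lambda).
\label{eq:variables}
\end{equation}

The point $z$ meets $\lambda$ at time $\tau$ if and only if $y$ meets $\lambda$ at time $\tau-js$.
This has two consequences. First,
$\sum_\lambda|F_{j,\lambda}|^2\le\|\phi\|_\infty^2\,m(y)$. The functions $\e(j\theta_\lambda)$ are
orthonormal. So the Cauchy--Schwarz inequality in $\theta$ and (\ref{eq:cost}) give
\begin{equation}
\int_\Omega\one_Z(y)\,\Bigl|\sum_{0<|j|\le J}\sum_\lambda h_jF_{j,\lambda}\,\e(j\theta_\lambda)\Bigr|<\eps .
\label{eq:est1}
\end{equation}
Second, let $y$ be good. If $y\notin P_\lambda$, then $F_{j,\lambda}=0$. If $y\in P_\lambda$, then
$$
F_{j,\lambda}=\phi\bigl(u+\tfrac Mj(\tau_\lambda(z)-js)\bigr),\qquad\|\tau_\lambda(z)-js\|\le r .
$$
By (\ref{eq:osc}),
\begin{equation}
\sum_{0<|j|\le J}\sum_\lambda\int_\Omega
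\bigl|\phi(u)\one_{P^*_\lambda}(y)-F_{j,\lambda}\one_{Z^c}(y)\bigr|<\eps .
\label{eq:est2}
\end{equation}

The variables (\ref{eq:variables}) are independent and uniformly distributed. So
$F_{j,\lambda}$ can be approximated in $L^1(\Omega)$ by trigonometric polynomials in these variables.
Fix such polynomials $T_{j,\lambda}$, close enough for (\ref{eq:est1}) and (\ref{eq:est2}) to
hold with $T_{j,\lambda}$ in place of $F_{j,\lambda}$.

\smallskip

{\sc Step 3. Decomposition on $\Omega$.} Put
\begin{align*}
\widetilde k&=-\sum_{0<|j|\le J}\sum_\lambda h_jT_{j,\lambda}\,\e(j\theta_\lambda),\\
\widetilde g&=(\phi-\widetilde k)\one_Z+\sum_\lambda\phi\,\one_{P_\lambda^*}H(\theta_\lambda),\\
\widetilde\rho&=-\sum_{0<|j|\le J}\sum_\lambda
h_j\bigl(\phi\one_{P^*_\lambda}-T_{j,\lambda}\one_{Z^c}\bigr)\e(j\theta_\lambda)
-\sum_{|j|>J}\sum_\lambda h_j\,\phi\one_{P^*_\lambda}\,\e(j\theta_\lambda).
\end{align*}
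Then $\phi=\widetilde g+\widetilde k+\widetilde\rho$ at every point of $\Omega$.
The function $\widetilde g$ vanishes outside the polyhedral set
$$
E=\{y\in Z\}\cup\bigcup_\lambda\{y\in P_\lambda^*,\ \theta_\lambda\in\Delta\}.
$$
By (\ref{eq:cost}) and (\ref{eq:est1}),
\begin{equation}
|E|<2\eps,\qquad\int_\Omega|\widetilde g|<\|\phi\|_1+\eps .
\label{eq:est3}
\end{equation}
Let $C$ be the sum of the moduli of the Fourier coefficients of $\widetilde k$.
Nothing so far depends on $\eps'$.

\smallskip

{\sc Step 4. Choice of frequencies.} Take elements
$$
c_\kappa,\ Y_i\in\Gamma,\qquad \omega_\lambda\in0\times\Lambda^4,\qquad \zeta\in\Lambda\times0 .
$$
They define a homomorphism $\Psi:K\times K\to\Omega$ that keeps $u$ and sets
$$
s_\kappa=\la c_\kappa,u\ra,\qquad y_i=\la Y_i,u\ra,\qquad
\theta_\lambda=\la\zeta,u\ra+\la\omega_\lambda,v\ra .
$$
Let $g$, $k$, $\rho$ be the functions $\widetilde g\circ\Psi$, $\widetilde k\circ\Psi$,
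$\widetilde\rho\circ\Psi$ multiplied by $\e(\la\eta,v\ra)$. Then $\|k\|_*\le C$.
The frequencies of $k$ have the form
\begin{equation}
(\xi+j\zeta,\ \eta+j\omega_\lambda),\qquad 0<|j|\le J,
\label{eq:freq}
\end{equation}
where $\xi$ is an integer combination of the vectors
$$
\xi^\kappa-Mc_\kappa,\qquad Y_i-j\sigma_\lambda(i)\,c_{\kappa(i)}\quad(i\in I_\lambda).
$$
The indices $j,\lambda$ and the coefficients of $\xi$ run over a finite list, which is determined by
$\widetilde k$. Let $\Sigma$ be the sum of the values of $D$ at the points (\ref{eq:freq}) over this list.
By (\ref{eq:D}), $\Sigma$ extends to a continuous function of {\it real} vectors
$c_\kappa,Y_i\in\R^5$, $\omega_\lambda\in0\times\R^4$, $\zeta\in\R\times0$.
We claim that the open set $\{\Sigma<\eps'\}$ is not empty.

Write the numbers $\ell_i(t_\lambda)$ from (\ref{eq:real}) as scalar products $a_i\cdot b_\lambda$ in $\R^4$,
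where $b_\lambda=(1,t_\lambda)$. We may multiply all $b_\lambda$ by a small number and divide all $a_i$ by
it. Thus we can make the vectors $b_\lambda$ and the numbers $a_i\cdot b_\lambda-\sigma_\lambda(i)$,
$i\in I_\lambda$, simultaneously as small as we wish. Put $w_\kappa=(\xi^\kappa\cdot\eta)/M$ and
$$
c_\kappa=\Bigl(\frac{w_\kappa}{\eta_0},\,0\Bigr),\quad
Y_i=w_{\kappa(i)}\Bigl(-\frac{a_i\cdot\eta'}{\eta_0},\,a_i\Bigr),\quad
\omega_\lambda=(0,b_\lambda),\quad\zeta=0 .
$$
Then $c_\kappa\cdot\eta=w_\kappa$, $c_\kappa\cdot\omega_\lambda=0$, and $Y_i\cdot\eta=0$. Therefore
\begin{align*}
(\xi^\kappa-Mc_\kappa)\cdot(\eta+j\omega_\lambda)&=j\,\xi^\kappa\cdot\omega_\lambda,\\
\bigl(Y_i-j\sigma_\lambda(i)c_{\kappa(i)}\bigr)\cdot(\eta+j\omega_\lambda)
&=j\,w_{\kappa(i)}\bigl(a_i\cdot b_\lambda-\sigma_\lambda(i)\bigr).
\end{align*}
The right-hand sides are arbitrarily small, and the zeroth coordinate of $\eta+j\omega_\lambda$
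is always $\eta_0$. This proves the claim.

Fix a product of small balls around these real vectors on which $\Sigma<\eps'$. Since $\Lambda$ is
dense, each ball contains infinitely many elements of $\Gamma$. Given an integer $n$, choose
$c_\kappa,Y_i,\omega_\lambda\in\Gamma$ in their balls so that the following holds:

\smallskip

$(*)$ neither the family $(\xi^\kappa,c_\kappa,Y_i)$ nor the family $(\omega_\lambda)$ satisfies a nontrivial
linear relation with integer coefficients of modulus at most $n$.

\smallskip

\noindent This can be done one vector at a time, since only finitely many values are excluded at each step.
Finally, choose $\zeta$ in its ball so that $D\ne0$ at all points (\ref{eq:freq}). This again excludes
finitely many values, because $j\zeta\cdot(\eta+j\omega_\lambda)=j\zeta_0\eta_0$.
Now c) holds for every $n$.

\smallskip

{\sc Step 5. Equidistribution.} By $(*)$, a fixed nontrivial character of $\Omega$ stays nontrivial
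after composition with $\Psi$, once $n$ is large. So, as $n\to\infty$, the image under $\Psi$ of the Haar
measure of $K\times K$ converges weakly to the Haar measure of $\Omega$.

The functions $\one_E$, $|\widetilde g|$, and $|\phi\one_{P_\lambda^*}-T_{j,\lambda}\one_{Z^c}|$ are bounded,
Borel, and continuous almost everywhere. Hence, for large $n$, the inequalities
(\ref{eq:est3}) and (\ref{eq:est2}) (with $T_{j,\lambda}$) remain true after composition with $\Psi$.
The first of them gives a).

Each term of $\rho$ is a function of $u$ multiplied by $\e(\la\eta+j\omega_\lambda,v\ra)$. By
(\ref{eq:est2}), the terms with $|j|\le J$ contribute less than $\eps$ to $\|\rho\|_*$. The sets
$P_\lambda^*$ are disjoint, so the other terms contribute at most
$\|\phi\|_1\sum_{|j|>J}|h_j|<\eps$. This gives b). \hfill$\square$

\pt{Correction on the group.}
Let $\cX\subset L^1(G)$ be the space of functions of the form (\ref{eq:norm}), where now
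$f_\eta=f_\eta(p,q,x,u)$ belongs to $L^1(\R^{10}\times\R\times K)$. We keep the notation $\|f\|_*$.

\begin{lemma}\label{l:group}
Let $f\in\cX$ and $\eps>0$. Then $f=g+k+\rho$ with $g,k\in L^1(G)$, $\rho\in\cX$, and
$$
|A_g|<\eps,\qquad\|g\|_1<\|f\|_*+\eps,\qquad\mu(B_k)<\eps,\qquad\|\rho\|_*<\eps .
$$
\end{lemma}

{\sc Proof.} Choose a finite sum
$$
f'=\sum_l\one_{Q_l}(p,q)\,\one_{X_l}(x)\,\phi_l(u)\,\e(\la\eta^l,v\ra)\in\cX,\qquad\|f-f'\|_*<\eps/3 .
$$
Here the $Q_l$ are cubes, the $X_l$ are bounded intervals, and the $\phi_l$ are trigonometric polynomials.
We take the boxes $Q_l\times X_l$ with the same $\eta^l$ disjoint, so that
$\|f'\|_*=\sum|Q_l|\,|X_l|\,\|\phi_l\|_1$.

We make the remaining choices in the following order.
First, take $\delta>0$ with $2\delta\sum|Q_l|\,|X_l|<\eps/3$. Let $C_l$ be the constant of
Lemma \ref{l:torus} for $\phi_l$, $\eta^l$, $\delta$. Next, use Fej\'er means to find $\psi_l\in L^1(\R)$,
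with Fourier transforms supported by some $[-T,T]$, such that
$$
\sum C_l\,|Q_l|\,\|\one_{X_l}-\psi_l\|_1<\eps/3 .
$$
Finally, take the decompositions $g_l+k_l+\rho_l$ of Lemma \ref{l:torus}, with $\eps'$ so small that
$\sum_l2T\eps'<\eps$. Put
$$
g=\sum\one_{Q_l}\one_{X_l}\,g_l,\qquad k=\sum\one_{Q_l}\psi_l\,k_l,
$$
$$
\rho=(f-f')+\sum\one_{Q_l}\one_{X_l}\,\rho_l+\sum\one_{Q_l}(\one_{X_l}-\psi_l)\,k_l .
$$
The bounds for $g$ and $\rho$ follow from our choices. The bound for $k$ follows from
Lemma \ref{l:planch}. \hfill$\square$

\pt{Proof of Theorem 2.}
First let $f\in\cX$. Put $\rho_0=f$ and apply Lemma \ref{l:group} repeatedly, with
$2^{-n}\eps$ at the $n$-th step:
$$
\rho_{n-1}=g_n+k_n+\rho_n,\qquad n=1,2,\dots
$$
We have $\sum\|g_n\|_1\le\|f\|_*+2\eps$. So $g=\sum g_n$ belongs to $L^1(G)$, and $|A_g|<\eps$.
Since $\|\rho_n\|_1\to0$, the series $\sum k_n$ converges to $f-g$ in $L^1(G)$.
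If $\widehat k_n(\pi)=0$ for all $n$, then the Fourier transform of $f-g$ vanishes at $\pi$. Hence
$$
\mu(B_{f-g})\le\sum\mu(B_{k_n})<\eps .
$$

Now let $f\in C_c^\infty(G)$. Expand it in a Fourier series in $v$. By smoothness, the $L^1$-norms of the
coefficients are summable. Let $f^0$ be the sum of the terms with $\eta_0=0$. Then $f-f^0\in\cX$, and
$f^0$ has compact support. Fix $\omega\in\Gamma$ with $\omega_0\ne0$, and take a smooth $H$ on $\T$
with integral $1$. Write
$$
f^0=f^0H(\la\omega,v\ra)+f^0\bigl(1-H(\la\omega,v\ra)\bigr).
$$
The second summand belongs to $\cX$. If the support of $H$ is short enough, the first summand vanishes
outside a set of measure less than $\eps/2$. Include it in $g$, and apply the case already proved,
with $\eps/2$, to the rest of $f$. \hfill$\square$

\pt{Proof of Theorem 1.}
Take $f_0\in C_c^\infty(G)$ with $0<|A_{f_0}|<\eps/2$. By Theorem 2 there is $g\in L^1(G)$ with
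$|A_g|<|A_{f_0}|$ and $\mu(B_{f_0-g})<\eps$. The function $f=f_0-g$ does not vanish on
$A_{f_0}\setminus A_g$, which has positive measure. Also $|A_f|\le|A_{f_0}|+|A_g|<\eps$. \hfill$\square$

\end{document}
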